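\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\pair}[2]{\bigl(#1\,\big|\,#2\bigr)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of the characterization of the Weyl matrix\\
for the matrix Sturm-Liouville operator on the half-line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the non-self-adjoint matrix Sturm-Liouville operator on the half-line
with an integrable potential. N.~Bondarenko has characterized its Weyl matrices in terms of the main
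equation of the method of spectral mappings. We give a short self-contained proof of that theorem,
in which necessity and sufficiency follow from one linear identity. The solution of the main equation
is never differentiated, and the data are not approximated. Gronwall's inequality replaces both steps.

\vspace{1cm}

{\large \bf 1. Introduction and main results} \\

An inverse spectral problem asks for the coefficients of a differential operator when some of its spectral
characteristics are known. Usually the hardest question is which data actually come from an operator.
For the scalar Sturm-Liouville operator on the half-line, it was answered by I.M.~Gelfand and
B.M.~Levitan \cite{GL51} and, for complex potentials, by V.A.~Marchenko \cite{Mar77}.
V.A.~Yurko gave an answer in terms of the Weyl function, using the method of spectral mappings (see \cite{FY01}).

In the matrix case, the scattering theory goes back to Z.S.~Agranovich and V.A.~Marchenko \cite{AM60}.
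G.~Freiling and V.A.~Yurko \cite{FY07} reduced the recovery of a non-self-adjoint operator from its Weyl
matrix to a linear {\it main equation} and proved that this equation is uniquely solvable.
X.-C.~Xu and Y.-J.~Pan \cite{XP24} extended this reduction to general boundary conditions.
Necessary and sufficient conditions on the Weyl matrix were found by N.~Bondarenko \cite[Theorem~2]{Bond15}.
For the related wave equation with a matrix potential, the dynamical data were characterized by
M.~Belishev and T.~Khabibullin \cite{BK20}.

The sufficiency proof in \cite{Bond15}, like its scalar prototype in \cite{FY01}, differentiates the solution
of the main equation twice in order to see that it solves a Sturm-Liouville equation. This needs more decay
of the data than the theorem assumes. So the contour is truncated, and a limit is taken in the
truncated solutions and potentials; this part is given in \cite{Bond15} in outline.
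Later versions of the method for singular potentials on a finite interval \cite{Bond20, CB23} also rely on
approximation.

In this paper, we argue in the opposite direction. The hypotheses already provide an integrable
potential, so we take the {\it true} solution $\vv$ of the corresponding differential equation and substitute
it into the main equation. The residual satisfies a Volterra equation, whose source is the error $\de$ in
the reconstruction formula for the potential (Lemma~\ref{lem:key}). For sufficiency, $\de$ is in turn bounded
by the residual, so both vanish by Gronwall's inequality. For necessity, $\de = 0$ by Cauchy's theorem, and the
same lemma yields the main equation. No result of \cite{FY07} or \cite{Bond15} is assumed.

Several ingredients are borrowed. The main equation, the reconstruction formulas, the expression for the Weyl
solution in Step~4 and the function $P$ in Step~1 belong to the method of spectral mappings
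\cite{FY01, FY07, Bond15}. Identity \eqref{point} is the usual computation of that method, carried out for a
single spectral point. Volterra-type relations between the potential and the data are familiar from
\cite{Mar77, Sim99}. Our contribution is the identity with the error term $\de$ and its use in both directions.

Let us state the problem. We denote by $L = L(Q, h)$ the boundary value problem
\begin{equation} \label{eqv}
    \ell Y := -Y'' + Q(x) Y = \la Y, \quad x > 0, \qquad U(Y) := Y'(0) - h Y(0) = 0,
\end{equation}
where $Q \in L((0, \iy); \mathbb C^{m \times m})$ and $h \in \mathbb C^{m \times m}$ are arbitrary.
Put $\la = \rho^2$, $\tau := \operatorname{Im} \rho \ge 0$. The {\it Weyl solution} $\Phi(x, \la)$ is the matrix
solution of $\ell \Phi = \la \Phi$ with $U(\Phi) = I_m$ and $\Phi(x, \la) = O(\exp(i \rho x))$ as $x \to \iy$;
for $\tau = 0$, one takes boundary values. The {\it Weyl matrix} of $L$ is $M_L(\la) := \Phi(0, \la)$.

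\medskip
{\bf Inverse Problem 1.} For a given matrix function $M$, decide whether $M = M_L$ for some problem $L$,
and if so, find $Q$ and $h$.
\medskip

{\it Section~2} contains the standard estimates, the main equation and the key identity.
In {\it Section~3}, we state and prove the theorem of \cite{Bond15}. {\it Section~4} is a supplement: it shows
that the theorem does not depend on the sense in which the derivative in its last condition is understood.

\bigskip

{\large \bf 2. Preliminaries} \\

We use the Euclidean operator norm for matrices and write $C$ for various constants.
Primes denote derivatives in $x$, and
$$
    \langle Z, Y \rangle := Z'Y - ZY', \qquad s(x) := \frac{\sin \rho x}{\rho}, \qquad
    \om(x) := h + \frac12 \int_0^x Q(t)\,dt.
$$
Let $\Pi$ be the $\la$-plane cut along $[0, \iy)$, and let $\Pi_1$ be $\Pi$ together with the two sides of
$(0, \iy)$. A matrix function $M$ belongs to the class $W$ if

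($i_1$) it is analytic in $\Pi$ except for an at most countable bounded set of poles, and continuous in $\Pi_1$
outside a bounded set $\Lambda$ (which includes the poles);

($i_2$) $M(\la) = (i\rho)^{-1} \bigl( I_m + (i \rho)^{-1} h_0 + o(\rho^{-1}) \bigr)$ as $|\rho| \to \iy$,
$\tau \ge 0$, with a constant matrix $h_0$.

Let $\vv(x, \la)$ and $S(x, \la)$ be the matrix solutions of $\ell Y = \la Y$ with
$\vv(0, \la) = S'(0, \la) = I_m$, $\vv'(0, \la) = h$, $S(0, \la) = 0$. They are entire in $\la$, and
$\Phi = S + \vv M_L$. By variation of constants,
\begin{equation} \label{volt}
    \vv(x, \la) = \cos \rho x \, I_m + s(x) h + \int_0^x s(x - t) Q(t) \vv(t, \la)\,dt,
\end{equation}
where
\begin{equation} \label{ests}
    |s(x)| \le \min\{ x, |\rho|^{-1} \} \exp(\tau x) \le 2 (1 + |\rho|)^{-1} \exp((\tau + 1) x).
\end{equation}
We write $\vv^*$, $S^*$, $\Phi^*$, $M_L^*$ for the transposes of the corresponding objects of the problem
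$L^T := L(Q^T, h^T)$. Thus $\vv^*$, $S^*$, $\Phi^*$ solve $-Z'' + ZQ = \la Z$, and
$\Phi^* = S^* + M_L^* \vv^*$. The following facts about the direct problem are classical
(cf.\ \cite{AM60, FY01}).

\begin{lem} \label{lem:direct}
We have $M_L \in W$ and $M_L^* = M_L$. For $\nu = 0, 1$ and all $x \ge 0$,
\begin{gather}
    \| \vv^{(\nu)}(x, \la) \| \le C (1 + |\rho|)^{\nu} \exp((\tau + 1) x) \quad \text{for all } \la, \label{est1} \\
    \| \vv(x, \la) - \cos \rho x \, I_m \| \le \frac{C \exp(\tau x)}{|\rho|}, \quad
    \| \Phi^{(\nu)}(x, \la) \| \le C |\rho|^{\nu - 1} \exp(-\tau x) \quad \text{for large } |\rho|. \label{est2}
\end{gather}
For fixed $x \ge 0$ and $|\rho| \to \iy$, uniformly in $\arg \rho \in [0, \pi]$,
\begin{equation} \label{asympt}
    \vv = \cos \rho x \, I_m + s(x) \om(x) + o\Bigl( \frac{\exp(\tau x)}{\rho} \Bigr), \qquad
    \Phi = \frac{\exp(i \rho x)}{i \rho} \Bigl( I_m + \frac{\om(x)}{i \rho} + o(\rho^{-1}) \Bigr).
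\end{equation}
The same formulas hold for $\vv^*$ and $\Phi^*$.
\end{lem}

\begin{proof}
The bounds for $\vv$ follow from \eqref{volt}, \eqref{ests} and Gronwall's inequality, and the bound for $\vv'$
follows by differentiating \eqref{volt}. Insert the first estimate \eqref{est2} into the integral in
\eqref{volt}. Then the Riemann-Lebesgue lemma gives \eqref{asympt} for $\vv$.

The Jost solution is $e(x, \rho) = \exp(i \rho x) G(x, \rho)$, $\rho \ne 0$, where $G$ is the bounded solution of
$$
    G(x, \rho) = I_m + \int_x^{\iy} \frac{\exp(2 i \rho (t - x)) - 1}{2 i \rho} \, Q(t) G(t, \rho)\,dt.
$$
The kernel is bounded by $\| Q(t) \| / |\rho|$. By successive approximations, $e$ and $e'$ are analytic for
$\tau > 0$ and continuous for $\tau \ge 0$, $\rho \ne 0$. Moreover,
$\| e^{(\nu)} \| \le C |\rho|^{\nu} \exp(-\tau x)$ for $|\rho| \ge 1$, and by the Riemann-Lebesgue lemma
$$
    e^{(\nu)}(x, \rho) = (i \rho)^{\nu} \exp(i \rho x)
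    \Bigl( I_m - \frac{1}{2 i \rho} \int_x^{\iy} Q(t)\,dt + o(\rho^{-1}) \Bigr).
$$
Hence $U(e) = i \rho \bigl( I_m - (i \rho)^{-1} \om(\iy) + o(\rho^{-1}) \bigr)$. Since $\Phi = e \, (U(e))^{-1}$,
we obtain the claims about $\Phi$ and $M_L \in W$. Finally, $\langle \Phi^*, \Phi \rangle$ is independent of $x$.
It equals $M_L - M_L^*$ at $x = 0$ and, for $\tau > 0$, tends to zero as $x \to \iy$.
\end{proof}

Now let $M \in W$ be given, and let $\tilde L = L(\tilde Q, \tilde h)$ be a {\it model problem}. The objects related
to $\tilde L$ carry a tilde; in particular, $\tilde M$ is its Weyl matrix. Put $\hat M := M - \tilde M$ and, for
large $\la > 0$,
$$
    \hat V(\la) := \frac{1}{2 \pi i} \bigl( \hat M(\la - i0) - \hat M(\la + i0) \bigr).
$$
Assume that, for some $\rho^* > 0$,
\begin{equation} \label{restV}
    \int_{\rho^*}^{\iy} \rho^4 \| \hat V(\rho^2) \|^2 \, d\rho < \iy.
\end{equation}
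Let $\ga'$ be a closed contour which surrounds $\Lambda \cup \tilde \Lambda \cup \{ 0 \}$ and crosses the positive
half-line at one point $\la^*$. Let $\ga$ consist of $\ga'$ and the two-sided cut along $[\la^*, \iy)$, oriented
counter-clockwise. By the Cauchy-Schwarz inequality, \eqref{restV} implies
\begin{equation} \label{L1}
    \int_{\la^*}^{\iy} \| \hat V(\la) \| \, d\la < \iy.
\end{equation}

Let $B$ be the Banach space of bounded continuous matrix functions on $\ga$ with the supremum norm.
We identify the two sides of the cut; this loses nothing, since any solution of \eqref{main} below takes
equal values on them. For $z, w \in B$, put
\begin{equation} \label{pairing}
    \pair{z}{w} := \frac{1}{2 \pi i} \int_{\ga} z \hat M w \, d\mu
    = \frac{1}{2 \pi i} \int_{\ga'} z(\mu) \hat M(\mu) w(\mu) \, d\mu
    + \int_{\la^*}^{\iy} z(\mu) \hat V(\mu) w(\mu) \, d\mu.
\end{equation}
By \eqref{L1}, this is an integral against a finite matrix measure, so
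$\| \pair{z}{w} \| \le C \| z \|_B \| w \|_B$.

For $\mu = \theta^2 \in \ga$, the quantity $\operatorname{Im} \theta \ge 0$ is bounded. So \eqref{est1} gives a
constant $c$, depending only on $\ga$, such that for any problem $L$
\begin{equation} \label{estga}
    \| \vv^{(\nu)}(x, \mu) \|, \ \| \vv^{*(\nu)}(x, \mu) \| \le C (1 + |\theta|)^{\nu} \exp(c x),
    \quad x \ge 0, \ \mu \in \ga, \ \nu = 0, 1.
\end{equation}
We abbreviate $\vv(x, \cdot) \in B$ to $\vv(x)$, and similarly for other functions.

The {\it main equation} for an unknown $\psi(x) \in B$ is
\begin{equation} \label{main}
    \tilde \vv(x, \la) = \psi(x, \la) + \frac{1}{2 \pi i} \int_{\ga} \psi(x, \mu) \hat M(\mu)
    \tilde D(x, \la, \mu) \, d\mu, \quad
    \tilde D(x, \la, \mu) := \int_0^x \tilde \vv^*(t, \mu) \tilde \vv(t, \la) \, dt.
\end{equation}
Writing operators on the right, we can express it as $\psi(x) (I + \tilde R(x)) = \tilde \vv(x)$, where
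\begin{equation} \label{defR}
    (z \tilde R(x))(\la) := \int_0^x \pair{z}{\tilde \vv^*(t)} \, \tilde \vv(t, \la) \, dt.
\end{equation}
If \eqref{main} is uniquely solvable for all $x \ge 0$, we define
\begin{equation} \label{defeps}
    \eps_0(x) := \pair{\psi(x)}{\tilde \vv^*(x)}, \qquad \eps(x) := -2 \eps_0'(x).
\end{equation}

\begin{lem} \label{lem:R}
If \eqref{main} is uniquely solvable for each $x \ge 0$, then the operators $(I + \tilde R(x))^{-1}$ exist and are
bounded and Lipschitz in $x$ on every segment $[0, X]$.
\end{lem}

\begin{proof}
The functions $t \mapsto \pair{z}{\tilde \vv^*(t)}$, $\| z \|_B \le 1$, are uniformly bounded on $[0, X]$, and they
are equicontinuous by dominated convergence. By \eqref{defR} and the Arzel\`a-Ascoli theorem, $\tilde R(x)$ is
compact. So the injective operator $I + \tilde R(x)$ has a bounded inverse. It remains to note that
$\| \tilde R(x) - \tilde R(x_1) \| \le C |x - x_1|$ on $[0, X]$, by \eqref{defR} and \eqref{estga}.
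\end{proof}

We come to the key identity. Let $L = L(Q, h)$ be {\it any} problem, with no assumed relation to $M$. Put
\begin{equation} \label{defde}
    a(x) := \tilde \om(x) - \om(x), \qquad \de(x) := a(x) - \pair{\vv(x)}{\tilde \vv^*(x)}.
\end{equation}
Let $y$ be a matrix solution of the model equation $\tilde \ell y = \la y$, where $\tilde U(y) = 0$ or
$\la \notin \ga$. Define
\begin{equation} \label{defY}
    E(x, \mu) := -\frac{\tilde U(y)}{\la - \mu} + \int_0^x \tilde \vv^*(t, \mu) y(t) \, dt, \qquad
    Y(x) := y(x) - \pair{\vv(x)}{E(x)},
\end{equation}
omitting the first term of $E$ if $\tilde U(y) = 0$. Comparing the values at $x = 0$ and the derivatives, we see that
\begin{equation} \label{wron}
    (\la - \mu) E(x, \mu) = \langle \tilde \vv^*(x, \mu), y(x) \rangle.
\end{equation}

\begin{lem} \label{lem:key}
The function $Y$ satisfies
\begin{multline} \label{key}
    Y(x) = \cos \rho x \, Y(0) + s(x) \bigl( h Y(0) + \tilde U(y) - \de(0) y(0) \bigr) \\
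    + \int_0^x \Bigl( s(x - t) (Q Y - 2 \de y')(t) + 2 \cos \rho (x - t) \, (\de y)(t) \Bigr) dt.
\end{multline}
In particular, if $\de \equiv 0$, then $\ell Y = \la Y$ and $U(Y) = \tilde U(y)$.
\end{lem}

\begin{proof}
Fix $\mu \in \ga$ and a constant matrix $A$. Put
$Z := \vv(x, \mu) A E(x, \mu)$ and $f := \vv(x, \mu) A \tilde \vv^*(x, \mu)$.
Using $\vv'' = (Q - \mu) \vv$, $E' = \tilde \vv^* y$ and \eqref{wron}, we find
$$
    Z'' + (\la - Q) Z = \vv A (\tilde \vv^{*\prime} y - \tilde \vv^* y')
    + 2 \vv' A \tilde \vv^* y + \vv A (\tilde \vv^* y)' = 2 f' y.
$$
Also $U(Z) = A E'(0, \mu) = A y(0)$. Thus
\begin{equation} \label{point}
    Z'' + (\la - Q) Z = 2 f' y, \qquad U(Z) = f(0) y(0) + b
\end{equation}
with $b = 0$. Since $2a' = \tilde Q - Q$ and $a(0) = \tilde h - h$, the pair $(Z, f) = (y, a)$ also satisfies
\eqref{point}, with $b = \tilde U(y)$.

Apply variation of constants to \eqref{point} and integrate the term with $f'$ by parts:
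\begin{multline*}
    Z(x) = \cos \rho x \, Z(0) + s(x) \bigl( h Z(0) + b - f(0) y(0) \bigr) \\
    + \int_0^x \Bigl( s(x - t) (Q Z - 2 f y')(t) + 2 \cos \rho (x - t) \, (f y)(t) \Bigr) dt.
\end{multline*}
This relation is linear in $(Z, f, b)$ and contains no derivatives of $Z$ or $f$. For the first pair, take
$A = \hat M(\mu) / (2 \pi i)$ on $\ga'$ and $A = \hat V(\mu)$ on $[\la^*, \iy)$, and integrate in $\mu$ as in
\eqref{pairing}. Fubini's theorem applies, because $\| Z \| + \| f \| \le C \| A \|$ uniformly in $\mu \in \ga$ on
bounded $x$-intervals. Subtracting the result from the relation for $(y, a)$, we get \eqref{key}.
For $\de \equiv 0$, this is the integral form of the Cauchy problem $\ell Y = \la Y$,
$Y'(0) = h Y(0) + \tilde U(y)$.
\end{proof}

\bigskip

{\large \bf 3. Necessary and sufficient conditions} \\

The following theorem is due to Bondarenko \cite[Theorem~2]{Bond15}.

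\begin{thm} \label{thm:NSC}
A matrix function $M \in W$ is the Weyl matrix of some problem \eqref{eqv} if and only if the following
conditions are fulfilled.
\begin{enumerate}
\item Inequality \eqref{restV} holds for some model problem $\tilde L$.
\item The main equation \eqref{main} has a unique solution $\psi(x) \in B$ for every $x \ge 0$.
\item The function $\eps$ from \eqref{defeps} belongs to $L((0, \iy); \mathbb C^{m \times m})$.
\end{enumerate}
Moreover, if $M$ is the Weyl matrix of $L(Q, h)$, then Conditions~2 and~3 hold for every model problem
satisfying \eqref{restV}, and
\begin{equation} \label{Qh}
    \psi = \vv, \qquad Q = \tilde Q + \eps, \qquad h = \tilde h - \eps_0(0).
\end{equation}
\end{thm}

As usual, Condition~3 means that $\eps_0$ is locally absolutely continuous and has an integrable derivative.
Section~4 shows that the absolute continuity is automatic.

\begin{proof}
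{\it Necessity.} Let $M = M_L$. Condition~1 holds with $\tilde L = L$. Now let $\tilde L$ be any model problem
satisfying \eqref{restV}.

\smallskip

{\bf Step 1.} We show that $\de \equiv 0$. Fix $x$ and consider the function of $\mu = \theta^2$
$$
    P(\mu) := \Phi \tilde \vv^* - \vv \tilde \Phi^*
    = \vv \hat M \tilde \vv^* + (S \tilde \vv^* - \vv \tilde S^*),
$$
where we have used $\tilde M^* = \tilde M$. The term in parentheses is entire. By \eqref{asympt}, as $|\mu| \to \iy$,
$$
    P(\mu) = \frac{\exp(i \theta x)}{i \theta}
    \Bigl( \frac{\cos \theta x}{i \theta} - \frac{\sin \theta x}{\theta} \Bigr) (\om(x) - \tilde \om(x))
    + o(\theta^{-2}) = \frac{a(x)}{\mu} + o(\mu^{-1}).
$$
For large $N$, the curve $\ga \cap \{ |\mu| \le N \}$ is closed, and $P$ is analytic between this curve and the
circle $|\mu| = N$ and continuous up to the boundary. By Cauchy's theorem,
$$
    \pair{\vv(x)}{\tilde \vv^*(x)} = \lim_{N \to \iy} \frac{1}{2 \pi i} \int_{|\mu| = N} P(\mu) \, d\mu = a(x).
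$$
So $\de \equiv 0$. Apply Lemma~\ref{lem:key} to $y = \tilde \vv(\cdot, \la)$. We get $\ell Y = \la Y$, $U(Y) = 0$,
$Y(0) = I_m$, that is, $Y = \vv(\cdot, \la)$. In view of \eqref{defY}, this says that $\vv$ solves \eqref{main}.

\smallskip

{\bf Step 2.} We show that the solution is unique. The problems $L^T$ and $\tilde L^T$ have the Weyl matrices
$M^T$ and $\tilde M^T$, so Step~1 applies to them. The transpose of their main equation is
$$
    \tilde \vv^*(x, \la) = \vv^*(x, \la) + \int_0^x \tilde \vv^*(t, \la) \pair{\tilde \vv(t)}{\vv^*(x)} \, dt.
$$
Let $z \in B$ and $v(x) := z (I + \tilde R(x))$. Pairing the last relation with $z$ on the left, we obtain
$\pair{z}{\tilde \vv^*(x)} = \pair{v(x)}{\vv^*(x)}$. If $v(x_0) = 0$, then \eqref{defR} gives
$$
    \| v(x) \|_B = \| z \tilde R(x) - z \tilde R(x_0) \|_B \le C \int_x^{x_0} \| v(t) \|_B \, dt,
    \quad 0 \le x \le x_0.
$$
By Gronwall's inequality, $z = v(0) = 0$. This proves Condition~2 and $\psi = \vv$. Now $\de \equiv 0$ means
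$\eps_0 = a$, which yields \eqref{Qh} and Condition~3.

\medskip

{\it Sufficiency.} Assume Conditions 1--3. Put $Q := \tilde Q + \eps$ and $h := \tilde h - \eps_0(0)$.
By Condition~3, $L = L(Q, h)$ is a problem of the form \eqref{eqv}, and $a = \eps_0$. As before, $\vv$ and $\Phi$
denote the solutions of its differential equation.

\smallskip

{\bf Step 3.} We show again that $\de \equiv 0$. Consider the residual of $\vv$ in the main equation,
$$
    w(x) := \tilde \vv(x) - \vv(x) (I + \tilde R(x)) = (\psi(x) - \vv(x)) (I + \tilde R(x)).
$$
Fix a segment $[0, X]$. Since $a = \eps_0$, we have $\de(x) = \pair{\psi(x) - \vv(x)}{\tilde \vv^*(x)}$.
Hence, by Lemma~\ref{lem:R},
\begin{equation} \label{dew}
    \| \de(x) \| \le C \| w(x) \|_B, \quad x \in [0, X].
\end{equation}
In particular, $\de(0) = 0$, because $w(0) = 0$. For $y = \tilde \vv(\cdot, \la)$, $\la \in \ga$, the function
\eqref{defY} is $Y = \vv + w$. Subtracting \eqref{volt} from \eqref{key}, we get
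$$
    w(x, \la) = \int_0^x \Bigl( s(x - t) (Q w - 2 \de \tilde \vv')(t, \la)
    + 2 \cos \rho (x - t) \, \de(t) \tilde \vv(t, \la) \Bigr) dt.
$$
Here $s = O((1 + |\rho|)^{-1})$ compensates for $\tilde \vv' = O(1 + |\rho|)$, uniformly on $\ga$; see
\eqref{ests} and \eqref{estga}. Together with \eqref{dew}, this gives
$$
    \| w(x) \|_B \le C \int_0^x (1 + \| Q(t) \|) \, \| w(t) \|_B \, dt, \quad x \in [0, X].
$$
The function $\| w(x) \|_B$ is bounded on $[0, X]$, and it is measurable as a supremum of continuous functions.
By Gronwall's inequality, $w = 0$. Since $X$ is arbitrary, $\de \equiv 0$.

\smallskip

{\bf Step 4.} We show that $M = M_L$. Take $\la = -\tau^2$ with $\tau > 2c$ so large that $\la$ lies outside $\ga'$
and \eqref{est2} holds for $L$ and $\tilde L$. Apply Lemma~\ref{lem:key} to $y = \tilde \Phi(\cdot, \la)$.
We get $\ell Y = \la Y$ and $U(Y) = I_m$. Since $\hat M(\mu) \to 0$ as $|\mu| \to \iy$, Cauchy's integral formula gives
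$$
    Y(0) = \tilde M(\la) + \frac{1}{2 \pi i} \int_{\ga} \frac{\hat M(\mu)}{\la - \mu} \, d\mu = M(\la).
$$
Consequently,
$$
    Y(x) - \Phi(x, \la) = \vv(x, \la) A, \qquad A := M(\la) - M_L(\la).
$$
The ratio $(1 + |\theta|) / |\la - \mu|$ is bounded on $\ga$. So \eqref{wron}, \eqref{estga} and \eqref{est2} imply
$\| E(x) \|_B = O(\exp((c - \tau) x))$ and $Y(x) = O(\exp((2c - \tau) x))$. Thus $\vv(x, \la) A$ is bounded for
$x \ge 0$. On the other hand, by \eqref{est2},
$$
    \| \vv(x, \la) A \| \ge \bigl( \cosh \tau x - C \tau^{-1} \exp(\tau x) \bigr) \| A \|
    \ge \tfrac14 \exp(\tau x) \| A \|
$$
if $\tau$ is large enough. Hence $M(\la) = M_L(\la)$ for all large negative $\la$, and $M = M_L$ by analytic
continuation.
\end{proof}

The proof has used \eqref{restV} only through \eqref{L1}. This gives a slight extension.

\begin{cor}
Theorem~\ref{thm:NSC} remains true if \eqref{restV} is replaced by the weaker condition \eqref{L1} and
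Condition~3 includes the local absolute continuity of $\eps_0$.
\end{cor}

\bigskip

{\large \bf 4. Absolute continuity of $\eps_0$} \\

One may prefer to read $\eps_0'$ in Condition~3 as a derivative which merely exists almost everywhere.
The next lemma shows that Theorem~\ref{thm:NSC} covers this reading too. It is not needed otherwise.

\begin{lem}
Under Conditions~1 and~2, the function $\eps_0$ is absolutely continuous on every segment $[0, X]$.
\end{lem}

\begin{proof}
Put $F(x, t) := \pair{\tilde \vv(x)}{\tilde \vv^*(t)}$. By \eqref{volt}, the difference
$\tilde \vv(x, \mu) - \cos \theta x \, I_m$ is $O((1 + |\theta|)^{-1})$ and its derivative is $O(1)$, uniformly on
$[0, X] \times \ga$. The same holds for $\tilde \vv^*$. Therefore
$$
    F(x, t) = \tfrac12 \bigl( g(x + t) + g(x - t) \bigr) + F_1(x, t), \qquad
    g(x) := \frac{1}{2 \pi i} \int_{\ga} \hat M(\mu) \cos \theta x \, d\mu,
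$$
where $F_1$ is Lipschitz on $[0, X]^2$. The contribution of $\ga'$ to $g$ is entire. The contribution of the cut is
$2 \int_{\sqrt{\la^*}}^{\iy} \theta \hat V(\theta^2) \cos \theta x \, d\theta$, which belongs to
$W_2^1(\mathbb R)$ by \eqref{restV} and Plancherel's theorem. So $g$ is locally absolutely continuous.
It follows that $F(x, x)$ is absolutely continuous, and that $x \mapsto F(x, \cdot)$ and $x \mapsto F(\cdot, x)$ are
Lipschitz maps into $L((0, X); \mathbb C^{m \times m})$.

Let $p(x) := \psi(x) - \tilde \vv(x)$. The main equation gives
$$
    p(x) (I + \tilde R(x)) = -\int_0^x F(x, t) \tilde \vv(t) \, dt,
$$
so $p$ is a Lipschitz map into $B$ by Lemma~\ref{lem:R}. It also gives $p(x) = -\psi(x) \tilde R(x)$, whence
$$
    \pair{p(x)}{\tilde \vv^*(\xi)} = -\int_0^x \pair{\psi(x)}{\tilde \vv^*(t)} F(t, \xi) \, dt.
$$
The left-hand side is Lipschitz in $x$ uniformly in $\xi$, and the right-hand side is Lipschitz in $\xi$ uniformly
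in $x$. Hence $\eps_0(x) - F(x, x) = \pair{p(x)}{\tilde \vv^*(x)}$ is Lipschitz, and the lemma follows.
\end{proof}

\end{document}
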